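# The Slavin–Zatitskii transference theorem by one stopping time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavin and Zatitskii proved that every integral estimate for BMO or $A_p$ on an interval also holds for the heat and Poisson versions of these classes on $\mathbb R^n$. Their proof uses the theory of minimal locally concave functions, Itô's formula and two approximation arguments. We give a direct proof from one stopping time and the sign pattern of a convex function of one variable. It treats BMO and all $A_p$, $1<p\le\infty$, together, and it removes the strict inequality between the class constants in the original statement.

## 1. Introduction

### The theorem

Let $K_t$ be either the Poisson kernel or the heat kernel on $\mathbb R^n$:
$$
P_t(y)=\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}}\frac{t}{(t^2+|y|^2)^{(n+1)/2}},
\qquad
H_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/(4t)}.
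$$
For $z=(y,t)\in\mathbb R^{n+1}_+$ write $\langle g\rangle_z=(K_t*g)(y)$. Call $g$ *admissible* if $\langle |g|\rangle_z<\infty$ for all $z$. In that case $z\mapsto\langle g\rangle_z$ is continuous on $\mathbb R^{n+1}_+$, by dominated convergence. All functions are taken to be Borel, so that compositions are measurable.

For a real function $\varphi$, a weight $w>0$ and $1<p<\infty$, put
$$
\|\varphi\|_K^2=\sup_z\big(\langle\varphi^2\rangle_z-\langle\varphi\rangle_z^2\big),
$$
$$
[w]_p^K=\sup_z\,\langle w\rangle_z\langle w^{-1/(p-1)}\rangle_z^{p-1},
\qquad
[w]_\infty^K=\sup_z\,\langle w\rangle_z e^{-\langle\log w\rangle_z}.
$$
Finiteness of these quantities includes admissibility of the functions being averaged. For functions on $I=(0,1)$, define $\|\cdot\|_{*,I}$ and $[\,\cdot\,]_{p,I}$ by the same formulas, using the Lebesgue averages $\langle\cdot\rangle_J$ over subintervals $J\subset I$.

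Fix $z_0\in\mathbb R^{n+1}_+$. For $f\ge0$ and $x\in\mathbb R^2$, the Bellman functions for BMO are
$$
\begin{aligned}
\mathbf B_K(x;\mu,f,n)&=\sup\{\langle f(\varphi)\rangle_{z_0}:\ \|\varphi\|_K\le\mu,\ (\langle\varphi\rangle_{z_0},\langle\varphi^2\rangle_{z_0})=x\},\\
\mathbf B_*(x;\mu,f)&=\sup\{\langle f(\eta)\rangle_I:\ \|\eta\|_{*,I}\le\mu,\ (\langle\eta\rangle_I,\langle\eta^2\rangle_I)=x\}.
\end{aligned}
$$
The functions $\mathbf D_{p,K}(x;\delta,f,n)$ and $\mathbf D_p(x;\delta,f)$ are defined in the same way, over weights with $[w]_p^K\le\delta$ and $[w]_{p,I}\le\delta$ respectively. There $x$ prescribes the averages of $(w,w^{-1/(p-1)})$, or of $(w,\log w)$ if $p=\infty$.

**Theorem 1.** *Let $f\ge0$ be measurable, $0<\tilde\mu\le\mu$, $1<\tilde\delta\le\delta$ and $1<p\le\infty$. Then*
$$
\mathbf B_K(x;\tilde\mu,f,n)\le\mathbf B_*(x;\mu,f),
\qquad
\mathbf D_{p,K}(x;\tilde\delta,f,n)\le\mathbf D_p(x;\delta,f)
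$$
*at every point $x$ of the domain of the respective left-hand side.*

For $\tilde\mu<\mu$ and $\tilde\delta<\delta$ this is the main result of Slavin and Zatitskii [1, Theorems 3.1 and 3.2].

We prove it by exhibiting, for each competitor on the left, a competitor on the right with the same distribution. The *rearrangement of $\varphi$ at $z_0$* is the quantile function
$$
\eta(u)=\inf\{s\in\mathbb R:\ \langle\mathbf 1_{\{\varphi\le s\}}\rangle_{z_0}\ge u\},\qquad u\in I.
$$
It is non-decreasing, and it is positive if $\varphi$ is. Moreover,
$$
\int_0^1 h(\eta)=\langle h(\varphi)\rangle_{z_0}\tag{1}
$$
for every $h$ for which either side is defined.

**Theorem 2.** *Let $\eta$ be the rearrangement of $\varphi$ at $z_0$. Then $\|\eta\|_{*,I}\le\|\varphi\|_K$. If $\varphi>0$, then $[\eta]_{p,I}\le[\varphi]_p^K$ for $1<p\le\infty$.*

### Previous work

The only earlier proof of the transference theorem that I know is the original one. It has three parts.

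1. It imports from Stolyarov and Zatitskiy [2] the fact that $\mathbf B_*$ and $\mathbf D_p$ are locally concave. This is not a formality, because concatenating two test functions can increase the class constant.
2. It proves a Jensen inequality for smooth locally concave functions by Itô's formula.
3. It removes smoothness by a mollification, and then continuity by a shift of the domain. Both steps are adapted separately to BMO, $A_p$ and $A_\infty$, and both use the gap between the constants.

Rearrangement theorems are known in other settings. On an interval, Klemes [3] proved that rearrangement does not increase the $L^1$-based BMO norm, and Korenovskii [4] proved the analogue for $A_p$ and other reverse Jensen classes. Theorem 3.4 of [2] is the analogue of Theorem 2 for discrete martingales whose steps stay inside the Bellman domain. It is applied to dyadic classes in [5]. Further classes on an interval are treated in [6], using a splitting lemma and Bellman induction. A different, multiscale construction of test functions with prescribed distribution is given in [7].

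I use none of these results, but I borrow two ideas. Stopping exactly where the average equals the mean of $\eta$ over the interval being tested is the idea of Klemes and Korenovskii, who do it with Riesz's rising sun lemma. Cutting off at an endpoint value of $\eta$, and discarding the rest of $I$ by a sign argument, is close to the final step of [6, §2].

### What is new

The contribution is the proof in Section 2, which dispenses with all three parts of the original argument. It uses no property of Bellman functions beyond their definition, no stochastic calculus, no smoothing and no induction on scales. Its only outside inputs are the exit distribution of Brownian motion, the strong Markov property and Lévy's upward theorem.

The proof also gives somewhat more than [1] states: Theorem 2, and the endpoint cases $\tilde\mu=\mu$ and $\tilde\delta=\delta$ of Theorem 1.

## 2. The proof

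### Brownian motion

We use the classical representation of the two kernels, as does [1]. Let $z_0=(y_0,t_0)$.

- If $K=P$, let $Z_s$ be standard Brownian motion in $\mathbb R^{n+1}$ started at $z_0$.
- If $K=H$, let $Z_s=(y_0+W_s,\ t_0-s/2)$, where $W$ is standard Brownian motion in $\mathbb R^n$.

In both cases $Z$ first reaches the boundary $\{t=0\}$ at an almost surely finite time $T$. It does so at a point $Z_T=(Y,0)$, where $Y$ has density $K_{t_0}(y_0-\cdot)$.

Let $g$ be admissible, and put $\langle g\rangle_{(y,0)}=g(y)$. The strong Markov property [9, Chapter III] gives
$$
\mathbb E[g(Y)\mid\mathcal F_\tau]=\langle g\rangle_{Z_\tau}
\quad\text{for every stopping time }\tau\le T.\tag{2}
$$

Lévy's upward theorem [9, Chapter II] says that $\mathbb E[X\mid\mathcal G_k]\to X$ almost surely, provided the $\sigma$-algebras $\mathcal G_k$ increase and $X$ is integrable and $\sigma(\bigcup_k\mathcal G_k)$-measurable. Let $T_k<T$ be the first time $Z$ reaches height $t_0/k$. Since $Z_{T_k}\to Z_T$, the theorem applies to $X=g(Y)$ and $\mathcal G_k=\mathcal F_{T_k}$. Thus
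$$
\langle g\rangle_{Z_{T_k}}\to g(Y)\quad\text{almost surely}.\tag{3}
$$

### A maximum principle

**Lemma 1.** *Let $\varphi$ and $G$ be admissible, and let $m\ge\langle\varphi\rangle_{z_0}$. Suppose that*

(a) *$G(y)\le0$ at every $y\in\mathbb R^n$ with $\varphi(y)\le m$;*

(b) *$\langle G\rangle_z\le0$ at every $z\in\mathbb R^{n+1}_+$ with $\langle\varphi\rangle_z=m$.*

*Then $\langle G\rangle_{z_0}\le0$.*

*Proof.* Let $\tau$ be the first time $Z$ is in the closed set
$$
\{z\in\mathbb R^{n+1}_+:\langle\varphi\rangle_z=m\}\cup\{t=0\}.
$$
If $\tau<T$, then $\langle G\rangle_{Z_\tau}\le0$ by (b).

If $\tau=T$, then by continuity $\langle\varphi\rangle_{Z_s}<m$ for all $s<T$. So $\varphi(Y)\le m$ almost surely on this event, by (3). Then $\langle G\rangle_{Z_\tau}=G(Y)\le0$ by (a).

Hence, by (2), $\langle G\rangle_{z_0}=\mathbb E\,G(Y)=\mathbb E\langle G\rangle_{Z_\tau}\le0$. ∎

### Convex bounds pass to the rearrangement

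**Lemma 2.** *Let $S\subset\mathbb R$ be an open interval and let $\Phi:S\to\mathbb R$ be convex. Let $\varphi:\mathbb R^n\to S$ be such that $\varphi$ and $\Phi(\varphi)$ are admissible, and let $\eta:I\to S$ be non-decreasing and satisfy (1). Let $J=[\alpha,\beta]\subset I$ and $m=\langle\eta\rangle_J$. Suppose that $c\ge\Phi(m)$ and*
$$
\langle\Phi(\varphi)\rangle_z\le c\quad\text{whenever}\quad\langle\varphi\rangle_z=m.
$$
*Then $\langle\Phi(\eta)\rangle_J\le c$.*

*Proof.* We may assume that $\langle\varphi\rangle_{z_0}\le m$. Otherwise replace $\varphi$, $\eta(u)$, $\Phi(s)$, $J$ by $-\varphi$, $-\eta(1-u)$, $\Phi(-s)$, $1-J$.

Put $a=\eta(\alpha)$ and $b=\eta(\beta)$, so that $a\le m\le b$. If $a=m$, then $\eta=m$ almost everywhere on $J$, and the claim is just $\Phi(m)\le c$. So let $a<m$.

Let $\ell$ be the affine function with $\ell(a)=\Phi(a)$ and $\ell(m)=c$, and put $q=\Phi-\ell$. Since $\langle\ell(\eta)\rangle_J=\ell(m)=c$, we must show that
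$$
\int_\alpha^\beta q(\eta)\le0.\tag{4}
$$

The function $q$ is convex and $q(a)=0\ge q(m)$. Therefore $q\ge0$ to the left of $a$, and $q\le0$ on $[a,m]$. So the function $g=q\,\mathbf 1_{(a,\infty)}$ satisfies
$$
g(s)\le0\ \text{ for } s\le m,\qquad g\le q\ \text{ on } S.
$$
The first property is condition (a) of Lemma 1 for $G=g(\varphi)$, which is admissible because $|g|\le|q|$. The second gives condition (b): if $\langle\varphi\rangle_z=m$, then
$$
\langle g(\varphi)\rangle_z\le\langle q(\varphi)\rangle_z=\langle\Phi(\varphi)\rangle_z-c\le0.
$$
Now $g(\eta)=0$ on $(0,\alpha)$ and, since $q(a)=0$, $g(\eta)=q(\eta)$ on $[\alpha,1)$. So (1) and Lemma 1 give
$$
\int_\alpha^1q(\eta)=\int_0^1g(\eta)=\langle g(\varphi)\rangle_{z_0}\le0.\tag{5}
$$

If $q(b)>0$, then by convexity $q>0$ to the right of $b$. Thus $q(\eta)>0$ on $[\beta,1)$, and (5) implies (4). If $q(b)\le0$, then by convexity $q\le0$ on $[a,b]$, and (4) holds because its integrand is non-positive. ∎

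### Proof of Theorem 2

Let $\mu=\|\varphi\|_K$ or $\delta=[\varphi]_p^K$, which we may assume finite. Note that $\delta\ge1$ by Jensen's inequality. Choose $S$, $\Phi$ and a function $c(m)$ as follows.

| Class | $S$ | $\Phi(s)$ | $c(m)$ |
|---|---|---|---|
| BMO | $\mathbb R$ | $s^2$ | $m^2+\mu^2$ |
| $A_p$, $p<\infty$ | $(0,\infty)$ | $s^{-1/(p-1)}$ | $(\delta/m)^{1/(p-1)}$ |
| $A_\infty$ | $(0,\infty)$ | $-\log s$ | $\log(\delta/m)$ |

In each row $\Phi$ is convex and $c(m)\ge\Phi(m)$. By the definition of $\mu$ or $\delta$,
$$
\langle\Phi(\varphi)\rangle_z\le c(\langle\varphi\rangle_z)\quad\text{for all }z.
$$
Lemma 2 therefore gives
$$
\langle\Phi(\eta)\rangle_J\le c(\langle\eta\rangle_J)
$$
for every compact interval $J\subset I$. By (1), $\eta$ and $\Phi(\eta)$ are integrable on $I$, so the inequality extends by continuity to all subintervals. This says exactly that $\|\eta\|_{*,I}\le\mu$, or that $[\eta]_{p,I}\le\delta$. ∎

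### Proof of Theorem 1

Let $\varphi$ be a competitor in the supremum defining $\mathbf B_K(x;\tilde\mu,f,n)$, and let $\eta$ be its rearrangement at $z_0$. By Theorem 2, $\|\eta\|_{*,I}\le\tilde\mu\le\mu$. By (1), $(\langle\eta\rangle_I,\langle\eta^2\rangle_I)=x$ and
$$
\langle f(\varphi)\rangle_{z_0}=\langle f(\eta)\rangle_I\le\mathbf B_*(x;\mu,f).
$$
Take the supremum over $\varphi$.

In the same way, the rearrangement of a competitor for $\mathbf D_{p,K}(x;\tilde\delta,f,n)$ is a competitor for $\mathbf D_p(x;\delta,f)$ with the same value of the functional. ∎

## 3. Consequences

This section is not needed for the proof above.

**Transference of estimates.** By (1),
$$
\big\langle f(\varphi-\langle\varphi\rangle_{z_0})\big\rangle_{z_0}=\big\langle f(\eta-\langle\eta\rangle_I)\big\rangle_I .
$$
So any bound on the right-hand side valid for $\|\eta\|_{*,I}\le\mu$ also bounds the left-hand side for $\|\varphi\|_K\le\mu$, in every dimension. The same holds for $f(w/\langle w\rangle_{z_0})$ and $A_p$. These are Corollaries 3.3 and 3.4 of [1], now with non-strict hypotheses.

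**Other norms.** In Lemma 2 the function $\Phi$ may depend on $m$. Taking $\Phi(s)=|s-m|^r$ shows that Theorem 2 also holds for the seminorms $\sup\langle|\varphi-\langle\varphi\rangle|^r\rangle^{1/r}$, for every $1\le r<\infty$. Hence so does the transference of estimates.

**The John–Nirenberg inequality.** The main application in [1] is obtained by transferring the sharp one-dimensional inequality of Vasyunin and Volberg [8]. Lemma 1 gives the transferred inequality directly.

**Corollary.** *If $\|\varphi\|_K\le1$, then for all $z_0\in\mathbb R^{n+1}_+$ and $\lambda\ge0$,*
$$
\big\langle\mathbf 1_{\{|\varphi-\langle\varphi\rangle_{z_0}|\ge\lambda\}}\big\rangle_{z_0}\le e^{1-\lambda}.
$$
*For $\lambda\ge2$ the bound improves to $\frac{e^2}4e^{-\lambda}$.*

*Proof.* Assume $\langle\varphi\rangle_{z_0}=0$. For $a\ge0$ put $m=a+1$ and $g(s)=(s-a)_+^2-2(s-a)_+$. Then $g(s)\le0$ for $s\le m$, and $g(s)\le(s-m)^2-1$ for all $s$. Lemma 1 gives $\langle g(\varphi)\rangle_{z_0}\le0$, and likewise $\langle g(-\varphi)\rangle_{z_0}\le0$.

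Adding these two inequalities, we find that $h(a)=\langle(|\varphi|-a)_+^2\rangle_{z_0}$ satisfies
$$
h(a)\le2\langle(|\varphi|-a)_+\rangle_{z_0}=-h'(a).
$$
Since $h(0)\le1$, it follows that $h(a)\le e^{-a}$. By Chebyshev's inequality,
$$
\langle\mathbf 1_{\{|\varphi|\ge\lambda\}}\rangle_{z_0}\le\frac{e^{-a}}{(\lambda-a)^2}\qquad(0\le a<\lambda).
$$
Take $a=\lambda-1$ for the first bound, which is trivial when $\lambda<1$. Take $a=\lambda-2$ for the second. ∎

The lower bound of order $n^{-1/2}$ for the John–Nirenberg constant on balls follows from this by the comparison of heat averages with ball averages in [1, §4], which needs no change.

## References

1. L. Slavin and P. Zatitskii, *Dimension-free estimates for semigroup BMO and $A_p$*, arXiv preprint, August 2019.
2. D. M. Stolyarov and P. B. Zatitskiy, *Theory of locally concave functions and its applications to sharp estimates of integral functionals*, Adv. Math. 291 (2016); arXiv:1412.5350.
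3. I. Klemes, *A mean oscillation inequality*, Proc. Amer. Math. Soc. 93 (1985), 497–500.
4. A. A. Korenovskii, *The exact continuation of a reverse Hölder inequality and Muckenhoupt's conditions*, Math. Notes 52 (1992).
5. D. M. Stolyarov, V. I. Vasyunin and P. B. Zatitskiy, *Monotonic rearrangements of functions with small mean oscillation*, Studia Math. 231 (2015); arXiv:1506.00502.
6. M. Abdrakhmanov, L. Slavin and P. Zatitskii, *Monotone rearrangement in averaging classes*, arXiv:2306.16690.
7. D. Stolyarov and P. Zatitskiy, *Sharp transference principle for BMO and $A_p$*, arXiv:1908.09497.
8. V. Vasyunin and A. Volberg, *Sharp constants in the classical weak form of the John–Nirenberg inequality*, arXiv:1204.1782.
9. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
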